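\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\n}[1]{\left\Vert #1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Local noise forbids continuous symmetry breaking in open quantum chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study many-body Lindblad dynamics with finite-range terms in one dimension, without assuming detailed balance, a spectral gap, translation invariance or a unique steady state. We derive a finite-volume criterion for the restoration of a continuous symmetry by noise and use it to prove two no-go theorems. First, any amount of local dephasing or particle loss restores a $U(1)$ symmetry: charged observables decay algebraically in norm, and so do their correlations in every steady state. Second, for two-body Hamiltonians with any amount of depolarizing noise, and more generally, every long-time limit is stationary. Such chains are not continuous time crystals. A Combes--Thomas estimate extends the first result to the driven-dissipative Bose--Hubbard chain. These statements are non-equilibrium counterparts of the Mermin--Wagner--Hohenberg theorem.
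\end{abstract}

\section{Introduction}

In thermal equilibrium, low-dimensional systems with short-range interactions do not break continuous symmetries \cite{MW,Hoh}, and the corresponding correlations decay at least algebraically \cite{MS,KT}. Equilibrium also excludes the breaking of time translations \cite{WO}. The steady states of driven open systems are not Gibbs states, and none of these theorems applies to them. Engineered dissipation can prepare a perfect condensate even on a chain \cite{Diehl}, and there are Lindblad dynamics which oscillate forever \cite{Iem,BTJ}. It is natural to ask whether such order can survive the dephasing and losses which are present in any realization.

In one dimension the expected answer is no. The expectation rests on an effective Kardar--Parisi--Zhang equation for the phase of the order parameter \cite{GMSB,Alt,He}, and it agrees with experiments on polariton lattices \cite{Fon}. This reasoning presupposes a particular long-wavelength description. It says nothing about dynamics designed to correct errors, which do stabilize \emph{discrete} order in one dimension against all weak noise \cite{Gacs,Mach}. Rigorous clustering bounds for Lindbladians assume a gap or rapid mixing \cite{KE}, and so take the absence of order as an input. For classical particle systems on $\Z$, Mountford \cite{Mou} and Ram\'irez and Varadhan \cite{RV} proved that all long-time limits are stationary. We know of no quantum version of their theorem, and of no Mermin--Wagner theorem for general Lindbladians. This paper provides both in one dimension.

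Our question has a counterpart in the work of Klausen and Warzel \cite{KW} on a single particle. They observed that the off-diagonal blocks of a geometrically decoupled Lindbladian have a gap at any level of dephasing, and they turned this finite-volume information into decay of coherences. We consider the blocks which connect different values of a many-body charge. Here the dynamics can act against the noise, and the gap in a box $B$ is only of order $1/|B|$. The main technical result is a criterion which accumulates these closing gaps over boxes that grow with time. In one dimension the boxes grow linearly, and the accumulated damping diverges.

We present three applications. Theorem~\ref{thm:sym} shows that on-site continuous symmetries are restored at an algebraic rate. Theorem~\ref{thm:time} treats time translations and contains the classical result of \cite{Mou,RV}. Theorem~\ref{thm:bose} excludes condensation in the driven-dissipative Bose--Hubbard chain for all values of the hopping, the interaction and the pump. There we use a Combes--Thomas estimate for a non-normal generator, a type of estimate that also appears in \cite{KW}, in place of a light cone.

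Several ideas are borrowed. The comparison with a slightly modified dynamics inside a light cone goes back to \cite{Mou,RV}. The span condition in Definition~\ref{def:span} is the one which rules out Heisenberg scaling in noisy metrology \cite{DCS,Zhou}, where the freedom to recombine jump operators that we use in Appendix~\ref{app:CT} also appears. Imaginary rotations with a logarithmic profile are due to McBryan and Spencer \cite{MS}, and to Koma and Tasaki \cite{KT} in the quantum case.

Section~\ref{sec:setup} contains the setup, examples and the criterion, Section~\ref{sec:appl} the applications, and Section~\ref{sec:concl} a discussion of what remains open. The appendices supply the locality bounds and the Combes--Thomas estimate.

\section{Local Lindbladians and their dissipation function}\label{sec:setup}

Let $\Lambda$ be a finite interval of $\Z$, or $\Z$ itself, with a copy of $\C^D$ at each site. Ladders and strips are covered by enlarging $D$. We work in the Heisenberg picture. Observables $f$ carry the operator norm, and states $\omega$ are normalized positive linear functionals. We write $d(\cdot,\cdot)$ for the distance on $\Z$.

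\begin{assumption}[Locality]\label{as:loc}
There are $R,J\in[1,\infty)$ such that $\Li=\sum_{x\in\Lambda}\Li_x$ with
\[
\Li_x(f)=i[h_x,f]+\sum_{\alpha\in I_x}\Big(V_\alpha^*fV_\alpha-\tfrac12\{V_\alpha^*V_\alpha,f\}\Big).
\]
The index sets $I_x$ are finite and disjoint. The operators $h_x=h_x^*$ and $V_\alpha$, $\alpha\in I_x$, act on the sites within distance $R$ of $x$, and $2\n{h_x}+2\sum_{\alpha\in I_x}\n{V_\alpha}^2\le J$.
\end{assumption}

For finite $\Lambda$, the maps $P_t=e^{t\Li}$ are unital and completely positive \cite{Lin}, and hence contractions. For $\Lambda=\Z$ and local $f$, the observable $P_tf$ is the norm limit of its finite-volume versions \cite{NVZ}. By Duhamel's formula and the next lemma, this limit does not depend on bounded boundary terms. A state is \emph{steady} if $\omega\circ P_t=\omega$ for all $t\ge0$.

We need two consequences of locality, both of Lieb--Robinson type \cite{Pou,NVZ}. Let $E_x$ denote the normalized partial trace over the site $x$, and set $v=2J(2R+1)^2e^{2R}$.

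\begin{lemma}[Light cone]\label{lem:LR}
Let $\Lambda$ be finite, and let $f$ and $g$ be supported in intervals $X$ and $Y$ at distance $r$. Then, with $C$ depending only on $R$ and $J$,
\begin{align}
\n{(1-E_x)P_tf}&\le 2\n{f}\,e^{vt-d(x,X)},\label{eq:LR}\\
\n{P_t(fg)-P_t(f)P_t(g)}&\le C\n{f}\n{g}\,(r+1)\,e^{2vt-r}.\label{eq:fact}
\end{align}
\end{lemma}

The short proof is given in Appendix~\ref{app:LR}.

\subsection{Dissipation function and the span of the noise}

In this subsection $\Lambda$ is finite. Lindblad's dissipation function \cite{Lin} is
\[
\Gamma(f)=\Li(f^*f)-\Li(f^*)f-f^*\Li(f)=\sum_x\Gamma_x(f),\qquad
\Gamma_x(f)=\sum_{\alpha\in I_x}[V_\alpha,f]^*[V_\alpha,f].
\]
Let $f=f^*$ and $f_s=P_sf$. The derivative of $s\mapsto P_{t_2-s}(f_s^2)$ is $-P_{t_2-s}\Gamma(f_s)$. Hence, for every state $\omega$ and $0\le t_1<t_2$,
\begin{equation}\label{eq:budget}
\int_{t_1}^{t_2}\omega\big(P_{t_2-s}\Gamma(f_s)\big)\,ds
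=\omega\big(P_{t_2-t_1}(f_{t_1}^2)-f_{t_2}^2\big)\le\n{f_{t_1}}^2 .
\end{equation}
Thus the total dissipation is bounded independently of the volume and of the time. The following notion singles out the commutators which it controls.

\begin{definition}\label{def:span}
A self-adjoint operator $a$ is \emph{$K$-spanned at $x$} if
\[
a=c_0+\sum_{\alpha\in I_x}\big(c_\alpha V_\alpha+\bar c_\alpha V_\alpha^*\big)+\sum_{\alpha,\beta\in I_x}m_{\alpha\beta}V_\alpha^*V_\beta
\]
with $c_0\in\mathbb R$, $\sum_\alpha|c_\alpha|^2\le K^2$ and a hermitian matrix $m$ of norm at most $K$.
\end{definition}

\begin{lemma}\label{lem:span}
If $a$ is $K$-spanned at $x$, then for all states $\omega$ and all $f=f^*$
\[
|\omega([a,f])|^2\le 8K^2(1+J)\,\omega(\Gamma_x(f)).
\]
If $h_x$ is $K$-spanned at $x$, then $|\omega(\Li_xf)|^2\le\big(16K^2(1+J)+2J\big)\,\omega(\Gamma_x(f))$.
\end{lemma}

\begin{proof}
Put $D_\alpha=[V_\alpha,f]$, so that $[V_\alpha^*,f]=-D_\alpha^*$. By the Leibniz rule,
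\[
[a,f]=\sum_{\alpha\in I_x}\big(A_\alpha^*D_\alpha-D_\alpha^*A_\alpha\big),\qquad A_\alpha=\bar c_\alpha+\sum_\beta m_{\alpha\beta}V_\beta .
\]
Moreover $\sum_\alpha A_\alpha^*A_\alpha\le 2K^2+2K^2\sum_\alpha V_\alpha^*V_\alpha\le2K^2(1+J)$. The first claim follows from the Cauchy--Schwarz inequality for $\omega$. The dissipative part of $\Li_xf$ equals $-\frac12\sum_\alpha(V_\alpha^*D_\alpha+D_\alpha^*V_\alpha)$. Its expectation is at most $(J\omega(\Gamma_x(f)))^{1/2}$ in modulus, which gives the second claim.
\end{proof}

Each of our two no-go theorems requires that the generator of the symmetry in question be spanned by the noise.

\begin{assumption}[Noisy $U(1)$ symmetry]\label{as:sym}
Each site carries a self-adjoint operator $n_x$ with integer spectrum and $\n{n_x}\le J$. Every $\Li_x$ commutes with $[N,\cdot\,]$, where $N=\sum_yn_y$, and $n_x$ is $K$-spanned at $x$.
\end{assumption}

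The charge $N$ need not be conserved, so pumps and losses are allowed. We say that $f$ has \emph{charge} $q$ if $[N,f]=qf$. Every local observable is a finite sum of observables with integer charges.

\begin{assumption}[Noisy Hamiltonian]\label{as:time}
For every $x$, the term $h_x$ is $K$-spanned at $x$.
\end{assumption}

From now on, and except in Subsection~\ref{sec:bose} and Appendix~\ref{app:CT}, constants depend only on $R$, $J$ and $K$. In particular, they do not depend on $\Lambda$.

\subsection{Examples: dephasing, losses, and engineered condensates}

Adding jump operators never destroys the property of being spanned. It therefore suffices to identify a weak source of noise, whatever the remaining terms are.

\begin{example}[Dephasing or loss]\label{ex:deph}
Take any local Lindbladian whose terms commute with $[N,\cdot\,]$. Add the jump operators $\sqrt\gamma\,n_x$ with some $\gamma>0$. Then Assumption~\ref{as:sym} holds with $K=1/(2\sqrt\gamma)$. If $n_x=b_x^*b_x$ with a lowering operator $b_x$, one may add the losses $\sqrt\gamma\,b_x$ instead and take $K=1/\gamma$.
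\end{example}

\begin{example}[Two-body Hamiltonians]\label{ex:two}
Depolarizing noise has as jump operators $\sqrt\gamma$ times an operator basis at each site. We divide the noise of a site evenly among the terms $\Li_x$ within distance $R$. Every operator on two such sites is then a linear combination of products $V_\alpha^*V_\beta$. Hence Assumption~\ref{as:time} holds for any bounded finite-range two-body Hamiltonian, with arbitrary further local dissipation. A general finite-range Hamiltonian is covered if the noise acts on blocks of sites.

Less noise is often enough. The Rydberg chain with the terms $\sigma_x^++\sigma_x^-$, $n_x$ and finite-range interactions $n_xn_y$ satisfies Assumption~\ref{as:time} in the presence of decay $\sigma_x^-$ and dephasing $n_x$. Mean-field theory predicts an oscillating phase for such driven Rydberg lattices \cite{LHC}.
\end{example}

\begin{example}[Purely dissipative dynamics]\label{ex:class}
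If all $h_x$ vanish, Assumption~\ref{as:time} is void. This includes every classical particle system with finitely many local states and bounded finite-range rates. Its jump operators are multiples of $|\eta'\rangle\langle\eta|$ for local configurations $\eta,\eta'$.
\end{example}

The last example shows that the span conditions cannot be dropped.

\begin{example}[Engineered condensate]\label{ex:dark}
On a qubit chain with $n_x=\sigma_x^+\sigma_x^-$, consider the jump operators $(\sigma_x^++\sigma_{x+1}^+)(\sigma_x^--\sigma_{x+1}^-)$, a hard-core version of those in \cite{Diehl}. They commute with $N$ and annihilate the product states $\bigotimes_x(|0\rangle+e^{i\theta}|1\rangle)/\sqrt2$. These states are steady and break the symmetry. If the Hamiltonian $\Omega N$ is added, they rotate forever. By Theorem~\ref{thm:sym}, arbitrarily weak dephasing destroys both effects.
\end{example}

\subsection{Criterion for the restoration of a symmetry}

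Let $\Lambda$ be finite. We treat both kinds of symmetry at once.

\begin{definition}\label{def:dom}
A \emph{$\kappa$-dominated symmetry} of $\Li$ is a linear map $\delta=\sum_x\delta_x$ on the observables which commutes with $\Li$, such that each $\delta_x$ commutes with taking adjoints and
\[
|\omega(\delta_xf)|^2\le\kappa\,\omega(\Gamma_x(f))\qquad\text{for all states $\omega$ and all } f=f^* .
\]
\end{definition}

By Lemma~\ref{lem:span}, we may take $\delta_x=i[n_x,\cdot\,]$ under Assumption~\ref{as:sym}, and $\delta_x=\Li_x$ under Assumption~\ref{as:time}. In both cases $\kappa\le16K^2(1+J)+2J$.

\begin{proposition}[Finite-volume criterion]\label{prop:main}
Let $\delta$ be a $\kappa$-dominated symmetry, let $0\le t_1<t_2$, and let $(B_s)_{s\in[t_1,t_2]}$ be a piecewise constant family of non-empty subsets of $\Lambda$. Then for every observable $f$
\begin{equation}\label{eq:main}
\n{\delta P_{t_2}f}\le2\sqrt\kappa\,\n{P_{t_1}f}\left(\int_{t_1}^{t_2}\frac{ds}{|B_s|}\right)^{-1/2}
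+2\sup_{t_1\le s\le t_2}\ \sum_{x\notin B_s}\n{\delta_xP_sf}.
\end{equation}
\end{proposition}

\begin{proof}
All maps involved commute with taking adjoints. By splitting $f$ into its real and imaginary parts, it suffices to prove \eqref{eq:main} for $f=f^*$ without the two factors $2$. Let $\varepsilon$ be the supremum in \eqref{eq:main}. Fix a state $\omega$, and put $f_s=P_sf$ and $\omega_s=\omega\circ P_{t_2-s}$. Since $\delta$ commutes with the dynamics, the number
\[
m=\omega(\delta f_{t_2})=\omega_s(\delta f_s)
\]
is the same for all $s\in[t_1,t_2]$. We split $\delta$ into the terms inside and outside of $B_s$. Domination and the Cauchy--Schwarz inequality give
\[
|m|\le\varepsilon+\sum_{x\in B_s}|\omega_s(\delta_xf_s)|
\le\varepsilon+\big(\kappa\,|B_s|\,\omega_s(\Gamma(f_s))\big)^{1/2}.
\]
Consequently, by \eqref{eq:budget},
\[
(|m|-\varepsilon)_+^2\int_{t_1}^{t_2}\frac{ds}{|B_s|}
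\le\kappa\int_{t_1}^{t_2}\omega_s(\Gamma(f_s))\,ds\le\kappa\n{f_{t_1}}^2 .
\]
The operator $\delta f_{t_2}$ is self-adjoint, so its norm is the supremum of $|m|$ over all states.
\end{proof}

On a chain, the light cone provides the boxes.

\begin{corollary}\label{cor:1d}
Let Assumption~\ref{as:loc} hold. Let $\delta=i[N,\cdot\,]$ under Assumption~\ref{as:sym}, or $\delta=\Li$ under Assumption~\ref{as:time}. If $f$ is supported in an interval of $\ell$ sites and $\ell\le t_1<t_2$, then
\begin{equation}\label{eq:1d}
\n{\delta P_{t_2}f}\le 2\sqrt{\frac{\kappa\,(2v+3)}{\log(t_2/t_1)}}\ \n{P_{t_1}f}+Ce^{-t_1}\n f .
\end{equation}
\end{corollary}

\begin{proof}
Let $X$ be the interval and $B_s=\{x\in\Lambda: d(x,X)\le(v+1)s\}$. Then $|B_s|\le(2v+3)s$ for $s\ge\ell$. The map $\delta_x$ has norm at most $2J$ and annihilates all observables which act trivially within distance $R$ of $x$. Hence, by \eqref{eq:LR},
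\[
\n{\delta_xP_sf}\le2J\sum_{|z-x|\le R}\n{(1-E_z)P_sf}\le C\n f e^{vs-d(x,X)} .
\]
The sum over $x\notin B_s$ is at most $Ce^{-s}\n f$, and \eqref{eq:main} gives the claim.
\end{proof}

\subsection{Comments on the finite-volume criterion}

The choice $B_s=\Lambda$ exhibits the gap mentioned in the introduction. It gives $\n{\delta P_tf}\le2(\kappa|\Lambda|/t)^{1/2}\n f$. Apply this to an eigenvector, $\Li f=zf$, at time $t=1/|\Re z|$, or let $t\to\infty$ if $\Re z=0$. Under Assumption~\ref{as:sym} with $f$ of charge $q$, and under Assumption~\ref{as:time}, one finds respectively
\[
|\Re z|\ge\frac{q^2}{4e^2\kappa|\Lambda|},\qquad\qquad|\Re z|\ge\frac{|z|^2}{4e^2\kappa|\Lambda|}.
\]
For a single particle, dephasing produces a gap which is uniform in the volume \cite{KW}. The present gaps close as $\Lambda$ grows, so they do not by themselves exclude order in infinite volume.

Proposition~\ref{prop:main} uses no geometry. It restores the symmetry whenever the observable is essentially confined to sets $B_s$ with $\int^\infty ds/|B_s|=\infty$. The light cone on $\Z^d$ gives $|B_s|\sim s^d$, so that $d=1$ is exactly the marginal case.

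\section{Applications}\label{sec:appl}

The estimates in the next two subsections are proved for finite $\Lambda$. They extend to $\Lambda=\Z$ by approximation. To see this, keep the terms $\Li_x$ with $|x|\le k$. Under Assumption~\ref{as:sym}, add the jump operator $n_x$ on the $R$ further sites at either end. The resulting finite chains satisfy the same assumptions, with constants that do not depend on $k$.

\subsection{On-site continuous symmetries}

\begin{theorem}[Mermin--Wagner theorem for open chains]\label{thm:sym}
Under Assumptions~\ref{as:loc} and~\ref{as:sym} there are $C,\eta\in(0,\infty)$, independent of $\Lambda$, with the following properties. Let $f$ have charge $q\ne0$ and be supported in an interval of $\ell$ sites. Then
\begin{equation}\label{eq:decay}
\n{P_tf}\le C\,(\ell/t)^\eta\,\n f\qquad\text{for all } t>0 .
\end{equation}
If $g$ is any observable supported in an interval at distance $r\ge1$ from that of $f$, then
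\begin{equation}\label{eq:corr}
\n{P_t(fg)}\le C\,(\ell/r)^\eta\,\n f\n g\qquad\text{for all } t\ge r/(4v).
\end{equation}
In particular, every steady state $\omega$ is $U(1)$-invariant and obeys $|\omega(fg)|\le C(\ell/r)^\eta\n f\n g$.
\end{theorem}

\begin{proof}
The observable $P_tf$ has charge $q$, and $|q|\ge1$. Thus $\n{P_tf}\le\n{\delta P_tf}$ for $\delta=i[N,\cdot\,]$. Define $Q\ge2$ by $\log Q=\max\{1,16\kappa(2v+3)\}$, and put $m_j=\n{P_{Q^j\ell}f}$. By \eqref{eq:1d},
\[
m_{j+1}\le\tfrac12m_j+Ce^{-Q^j}\n f .
\]
Since $\sum_j2^je^{-Q^j}$ converges, $m_j\le C2^{-j}\n f$. The function $t\mapsto\n{P_tf}$ does not increase, so \eqref{eq:decay} follows with $\eta=\log2/\log Q<1$.

At time $t_0=r/(4v)$, the bound \eqref{eq:fact} gives
\[
\n{P_{t_0}(fg)}\le\n{P_{t_0}f}\n g+C(r+1)e^{-r/2}\n f\n g .
\]
Together with \eqref{eq:decay}, this proves \eqref{eq:corr} at $t_0$, and hence at all later times.

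For a steady state we have $\omega(fg)=\omega(P_t(fg))$ for all $t$. Likewise $\omega(f)=\omega(P_tf)\to0$ for every local $f$ of non-zero charge, which is the asserted invariance.
\end{proof}

For dephasing at a rate $\gamma\le1$, the proof gives $\eta\ge c\gamma$ with $c>0$ depending only on $R$ and $J$. The bounds are in operator norm, so they hold for all initial states, including ordered ones. They also exclude off-diagonal long-range order in the symmetric steady states of finite chains. Indeed, let $a_x$ be single-site operators of charge one with $\n{a_x}\le1$, and let $A=\sum_xa_x$. Then $\omega(A^*A)\le C|\Lambda|^{2-\eta}$.

\begin{corollary}\label{cor:G}
Let a compact connected Lie group $G$ act by the same unitary representation at each site. Suppose that every term of a local Lindbladian commutes with this action, and that every site is subject to depolarizing noise at a rate $\gamma>0$. Then every steady state is $G$-invariant.
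\end{corollary}

\begin{proof}
Every circle subgroup of $G$ satisfies Assumption~\ref{as:sym}, after enlarging $J$ if necessary. Every element of $G$ lies in a torus, and a torus is generated by circle subgroups.
\end{proof}

\subsection{Time translations}

We now take $\delta=\Li$. No internal symmetry is needed.

\begin{theorem}[Absence of continuous time crystals]\label{thm:time}
Under Assumptions~\ref{as:loc} and~\ref{as:time} there is $C<\infty$, independent of $\Lambda$, such that for every $f$ supported in an interval of $\ell$ sites
\begin{equation}\label{eq:slow}
\n{\frac{d}{dt}P_tf}\le\frac{C\n f}{\sqrt{\log t}}\qquad\text{for all } t\ge4\ell^2 .
\end{equation}
Consequently, for $\Lambda=\Z$:
\begin{enumerate}
\item for every state $\omega$, every weak-$*$ limit point of $\omega\circ P_t$ as $t\to\infty$ is steady;
\item there is no non-constant periodic orbit of states;
\item if the steady state is unique, then $\omega\circ P_t$ converges to it for every $\omega$.
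\end{enumerate}
\end{theorem}

\begin{proof}
The derivative equals $\Li P_tf=P_t\Li f$. The bound is \eqref{eq:1d} with $t_1=\sqrt t$ and $t_2=t$. It passes to $\Lambda=\Z$ because $\Li f$ is local.

By \eqref{eq:slow}, $\n{P_{t+s}f-P_tf}\to0$ as $t\to\infty$ for every fixed $s$ and every local $f$. If $\omega\circ P_{t_k}\to\omega'$ with $t_k\to\infty$, then
\[
\omega'(P_sf-f)=\lim_k\omega(P_{t_k+s}f-P_{t_k}f)=0 .
\]
This proves (1). Every point of a periodic orbit is a limit point of that orbit, which gives (2). Statement (3) follows from (1) and the weak-$*$ compactness of the set of states.
\end{proof}

Time-crystalline order is often defined through two-time correlations $|\Lambda|^{-2}\omega(A\,P_tA)$ of an extensive observable $A=\sum_xa_x$, with the infinite-volume limit taken first \cite{WO}. If the $a_x$ have bounded norm and range, \eqref{eq:slow} shows that the time derivative of this function tends to zero uniformly in $\Lambda$ and $\omega$. Persistent oscillations are thus excluded in this sense as well. For Example~\ref{ex:class}, statement (1) is the theorem of \cite{Mou,RV}.

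\subsection{Driven-dissipative condensates}\label{sec:bose}

The standard lattice model of a polariton condensate or a laser array is bosonic. Let $\Lambda$ be finite. To avoid questions of domains, we restrict each site to at most $M$ particles, and we prove bounds which do not depend on $M$. Let $b_x$ be the truncated annihilation operator, $b_x|k\rangle=\sqrt k\,|k-1\rangle$ for $0\le k\le M$, and let $n_x=b_x^*b_x$. The Hamiltonian and the jump operators are
\begin{equation}\label{eq:BH}
H=\sum_{x,y}h_{xy}\,b_x^*b_y+U,\qquad\sqrt{\gamma_1}\,b_x,\quad\sqrt{\gamma_+}\,b_x^*,\quad\sqrt{\gamma_2}\,b_x^2\qquad(x\in\Lambda).
\end{equation}
The matrix $h$ is hermitian, with $|h_{xy}|\le J$ and $h_{xy}=0$ for $|x-y|>R$. The interaction $U$ is an arbitrary real function of the occupation numbers. The loss rates $\gamma_1,\gamma_2$ are positive, and the pump $\gamma_+\ge0$ may be arbitrarily strong.

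Theorem~\ref{thm:sym} is of no use here, since its constants deteriorate as $M\to\infty$ and since $U$ need not be local.

\begin{theorem}[Absence of condensation]\label{thm:bose}
For the model \eqref{eq:BH} there are $C,\eta\in(0,\infty)$, depending only on $R$, $J$, $\gamma_1$, $\gamma_2$ and $\gamma_+$, such that for all $x\ne y$
\[
\n{P_tb_x}\le C\,t^{-\eta}\quad(t\ge2),\qquad\qquad
\n{P_t(b_x^*b_y)}\le C\,|x-y|^{-\eta}\quad(t\ge|x-y|+1).
\]
In particular, every steady state obeys $|\omega(b_x^*b_y)|\le C|x-y|^{-\eta}$, uniformly in $\Lambda$, $M$ and $U$.
\end{theorem}

\begin{proof}
Fix $r\ge1$ and put $T=r+1$. Let either $f=b_o^*b_{o'}$ with $|o-o'|\ge r$, or $f=b_o^*$, in which case we set $o'=o$. Since $P_t$ is a contraction, it suffices to show $\n{P_Tf}\le CT^{-\eta}$.

We apply the Combes--Thomas estimate of Proposition~\ref{prop:CT}. For $\theta\in(0,1]$ and $s\in[0,T]$, let
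\begin{align*}
\varphi_x(s)&=-\theta\,\log_+\frac{T}{|x-o|+s+1},\qquad\qquad\lambda_x(s)=\theta^2\min\{1,(T-s)^2\}\,w_x(s),\\
w_x(s)&=w(|x-o|+s)+w(|x-o'|+s),\qquad w(\rho)=\frac{1}{(\rho+1)^2}\min\Big\{1,\frac{T}{\rho+1}\Big\}.
\end{align*}
Write $\rho=|x-o|+s$. For $|x-y|\le2R$, both $|\dot\varphi_x|$ and $|\varphi_x-\varphi_y|$ are at most $C\theta/(\rho+1)$. They vanish unless $s\le r$ and $\rho\le r+2R$. Moreover, the logarithmic derivative of $w$ is bounded by $3$. Hence \eqref{eq:CThyp} holds with a constant $C_0$ that depends only on $R$. We also have $\lambda_x+\dot\lambda_x^2/\lambda_x\le C\theta^2w_x$ and
\[
\int_0^T\sum_xw_x(s)\,ds\le C\int_0^\infty(\rho+1)\,w(\rho)\,d\rho\le C\log T .
\]
The exponential factor in \eqref{eq:CT} is therefore at most $T^{C_1\theta^2}$, where $C_1$ does not depend on $\theta$.

The imaginary rotation at time zero multiplies $f$ by $e^{\varphi_o(0)}=T^{-\theta}$, because $\varphi_{o'}(0)=0$ when $o'\ne o$. Since $\lambda_o(0),\lambda_{o'}(0)\ge\theta^2$, the norm on the right side of \eqref{eq:CT} is at most $C_\theta T^{-\theta}$, with $C_\theta$ independent of $M$. Altogether,
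\[
\n{P_Tf}\le C_\theta\,T^{-\theta+C_1\theta^2}.
\]
The choice $\theta=\min\{1,1/(2C_1)\}$ proves the theorem with $\eta=\theta/2$.
\end{proof}

For initial states with a bounded number of particles, the same bounds hold for the expectation values in the model without a cut-off. The quantum-jump unravellings with and without cut-off agree as long as the total particle number stays below $M$. This number is dominated by a linear birth process, which has finite moments at every time. The expectations of $b_x$ and $b_x^*b_y$ therefore converge as $M\to\infty$.

\section{Concluding remarks}\label{sec:concl}

We have shown that one-dimensional local dynamics cannot protect a continuous order parameter from noise that spans the generator of the symmetry. This holds however the remaining terms are engineered. The mechanism is the logarithmic divergence of $\int ds/|B_s|$ along the light cone. It has no analogue for discrete symmetries, in agreement with \cite{Gacs,Mach}. Our results concern ordinary order parameters and do not address strong-to-weak symmetry breaking, for which see, e.g., \cite{KHN}.

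Three questions remain open.
\begin{itemize}
\item The Kardar--Parisi--Zhang description predicts exponential decay in space and stretched-exponential decay in time for the model \eqref{eq:BH} \cite{He}. We prove only power laws. We do not know whether they can be attained in the generality of Theorem~\ref{thm:sym}.
\item In two dimensions the integral in \eqref{eq:main} converges along the light cone, and we obtain no result. Generic driven condensates are expected to be disordered there as well \cite{Alt}, but it is not clear that this extends to all local dynamics.
\item With noise that acts on single sites only, Assumption~\ref{as:time} need not hold for Hamiltonians with three-body terms. We do not know whether Theorem~\ref{thm:time} remains true in that case. Theorem~\ref{thm:sym} has no such restriction.
\end{itemize}

\appendix

\section{Properties of local Lindbladians}\label{app:LR}

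\begin{proof}[Proof of Lemma~\ref{lem:LR}]
Let $f_t=P_tf$ and $c_x(t)=\n{(1-E_x)f_t}$. The map $\Li_y$ has norm at most $J$ and annihilates the range of $\prod_{|z-y|\le R}E_z$. By telescoping,
\[
\n{\Li_yf_t}\le J\sum_{|z-y|\le R}c_z(t).
\]
Fix $x$ and write $\Li=\Li'+\Li''$, where $\Li'$ collects the terms with $|y-x|\le R$. The Lindbladian $\Li''$ commutes with $E_x$, so that
\[
\frac{d}{dt}(1-E_x)f_t=\Li''(1-E_x)f_t+(1-E_x)\Li'f_t .
\]
Since $\Li''$ generates contractions, Duhamel's formula yields
\[
c_x(t)\le c_x(0)+2J\int_0^t\sum_{|y-x|\le R}\ \sum_{|z-y|\le R}c_z(s)\,ds .
\]
Here $c_x(0)\le2\n f$, and $c_x(0)=0$ for $x\notin X$. The function $u(t)=\max_xe^{d(x,X)}c_x(t)$ thus satisfies $u(t)\le2\n f+v\int_0^tu(s)\,ds$. Gronwall's inequality gives \eqref{eq:LR}.

For \eqref{eq:fact}, let $g_s=P_sg$. The polarized dissipation function gives
\[
\frac{d}{ds}P_{t-s}(f_sg_s)=-P_{t-s}\Big(\sum_x\sum_{\alpha\in I_x}[V_\alpha,f_s^*]^*[V_\alpha,g_s]\Big).
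\]
For $\alpha\in I_x$, the bound \eqref{eq:LR} implies $\n{[V_\alpha,g_s]}\le C\n{V_\alpha}\n g\,e^{vs-d(x,Y)}$, and similarly for $f_s^*$. Moreover, $\sum_xe^{-d(x,X)-d(x,Y)}\le C(r+1)e^{-r}$ for disjoint intervals. Integration over $s\in[0,t]$ proves the claim. If the intervals overlap, then $r=0$ and the claim is trivial.
\end{proof}

\section{Combes--Thomas estimate for twisted Lindbladians}\label{app:CT}

This appendix concerns the model \eqref{eq:BH}. For a function $\varphi$ on $\Lambda$ we write $N_\varphi=\sum_x\varphi_xn_x$, and for a matrix $Y$ we write $\widehat Y=\sum_{x,y}Y_{xy}b_x^*b_y$. We use two elementary facts, which hold for every cut-off $M$:
\begin{equation}\label{eq:facts}
e^{N_\varphi}b_x^*e^{-N_\varphi}=e^{\varphi_x}b_x^*,\qquad\qquad
\widehat Y\le\sum_x\Big(\sum_y|Y_{xy}|\Big)n_x\quad\text{for } Y=Y^* .
\end{equation}
The second one follows from $(b_x-e^{i\vartheta}b_y)^*(b_x-e^{i\vartheta}b_y)\ge0$.

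As in the argument of Combes and Thomas \cite{CT}, we conjugate the generator by an exponential weight. The resulting evolution does not preserve positivity. We control it by realizing it as the off-diagonal block of an evolution which does.

\begin{proposition}[Twisted bound]\label{prop:CT}
Let $\varphi_x(s)$ and $\lambda_x(s)$ be real, continuous and piecewise smooth in $s\in[0,T]$. Suppose that $\varphi(T)=\lambda(T)=0$, that $0<\lambda_x(s)\le2$ for $s<T$, and that
\begin{equation}\label{eq:CThyp}
\lambda_y+\dot\varphi_x^2+(\varphi_x-\varphi_y)^2\le C_0\,\lambda_x\qquad\text{whenever } |x-y|\le2R .
\end{equation}
Then for every observable $f$
\begin{equation}\label{eq:CT}
\n{P_Tf}\le\n{e^{-N_{\lambda(0)}/2}\,e^{N_{\varphi(0)}}fe^{-N_{\varphi(0)}}\,e^{-N_{\lambda(0)}/2}}\
\exp\Big(C\int_0^T\sum_x\Big(\lambda_x+\frac{\dot\lambda_x^2}{\lambda_x}\Big)ds\Big),
\end{equation}
where $C$ depends only on $C_0$, $R$, $J$, $\gamma_1$, $\gamma_2$ and $\gamma_+$.
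\end{proposition}

\begin{proof}
\emph{The twisted evolution.} Let $g_s=e^{N_{\varphi(s)}}(P_sf)e^{-N_{\varphi(s)}}$. The conjugation leaves $U$ and each dissipative term invariant. Hence
\begin{equation}\label{eq:tw}
\dot g=\Li(g)+[\widehat Y,g],\qquad
Y_{xy}=\dot\varphi_x\,\delta_{xy}+i\,h_{xy}\big(e^{\varphi_x-\varphi_y}-1\big).
\end{equation}
Put $Z=(Y+Y^*)/\gamma_1$. The matrices $Y$ and $Z$ have range $R$. By \eqref{eq:CThyp},
\begin{equation}\label{eq:YZ}
|Y_{xy}|+|Z_{xy}|\le C\sqrt{\lambda_x},\qquad\qquad|(Z^2)_{xy}|\le C\lambda_x .
\end{equation}

\emph{Embedding in a positive evolution.} Define matrices on $\ell^2(\Lambda)$ by
\[
S^{11}=1-Z+Z^2,\qquad S^{22}=1+Z+Z^2,\qquad S^{12}=S^{21}=1 .
\]
The block matrix $(S^{jk})$ is non-negative. Indeed, in an eigenbasis of $Z$ it is a direct sum of $2\times2$ matrices with positive diagonal and determinant $z^2+z^4$. Therefore the map
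\[
(F_{jk})\mapsto\Big(\gamma_1\sum_{x,y}S^{jk}_{xy}\,b_x^*F_{jk}b_y\Big)
\]
on $2\times2$ matrices of observables is completely positive. Let $\Phi$ be the sum of this map and of the jump terms $V^*F_{jk}V$ for the pump and the two-body loss. Let $G=-iH-\frac12\sum_VV^*V$, where the sum runs over all jump operators in \eqref{eq:BH}. The equation
\[
\dot F=\mathbf G^*F+F\,\mathbf G+\Phi(F),\qquad
\mathbf G=\begin{pmatrix}G+\widehat Y^*&0\\0&G-\widehat Y\end{pmatrix},
\]
preserves positivity, and its four entries are decoupled. The entry $F_{12}$ obeys \eqref{eq:tw}. The diagonal entries have the generators
\begin{align*}
\Li^{(1)}(A)&=\Li(A)+\widehat YA+A\widehat Y^*+\gamma_1\sum_{x,y}(Z^2-Z)_{xy}\,b_x^*Ab_y,\\
\Li^{(2)}(A)&=\Li(A)-\widehat Y^*A-A\widehat Y+\gamma_1\sum_{x,y}(Z^2+Z)_{xy}\,b_x^*Ab_y,
\end{align*}
and each of these also generates a positivity-preserving evolution. The choice of $Z$ cancels the first order in $Y$: one has $\Li^{(1)}(1)=\Li^{(2)}(1)=\gamma_1\widehat{Z^2}$.

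\emph{A supersolution.} Let $W=e^{N_\lambda}$. We compute $W^{-1/2}\Li^{(j)}(W)W^{-1/2}$ term by term, using \eqref{eq:facts}.
\begin{itemize}
\item The hopping gives a hermitian bilinear term with coefficients of modulus $2|h_{xy}\sinh((\lambda_x-\lambda_y)/2)|\le C\lambda_x$. The interaction $U$ commutes with $W$.
\item The terms containing $Y$ and $Z$ give a hermitian bilinear term of range $2R$. Its coefficients are $\gamma_1(Z^2)_{xy}+O(\lambda_x)$, and hence $O(\lambda_x)$ by \eqref{eq:YZ}.
\item The one-body loss gives $\gamma_1\sum_x(e^{-\lambda_x}-1)\,n_x\le0$.
\item The pump gives $\gamma_+\sum_x(e^{\lambda_x}-1)\,b_xb_x^*\le C\sum_x\lambda_x(n_x+1)$.
\item The two-body loss gives $\gamma_2\sum_x(e^{-2\lambda_x}-1)\,n_x(n_x-1)\le-c\sum_x\lambda_xn_x(n_x-1)$.
\end{itemize}
Bounding the bilinear terms by \eqref{eq:facts}, we obtain for $j=1,2$
\begin{align*}
W^{-1/2}\big(\Li^{(j)}(W)-\dot W\big)W^{-1/2}
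&\le\sum_x\Big[(C\lambda_x+|\dot\lambda_x|)(n_x+1)-c\lambda_x\,n_x(n_x-1)\Big]\\
&\le C\sum_x\Big(\lambda_x+\frac{\dot\lambda_x^2}{\lambda_x}\Big)=:\dot a(s).
\end{align*}
In the last step we maximized each summand over $n_x\ge0$. With $a(0)=0$, the operator $\widetilde W=e^aW$ therefore satisfies $\frac{d}{ds}\widetilde W\ge\Li^{(j)}(\widetilde W)$.

\emph{Conclusion.} Let $c_0$ be the norm on the right side of \eqref{eq:CT}. The initial condition
\[
F(0)=\begin{pmatrix}c_0W(0)&g_0\\g_0^*&c_0W(0)\end{pmatrix}
\]
is non-negative, and hence so is $F(T)$. Its off-diagonal entry is $g_T=P_Tf$. By Duhamel's formula and positivity, both diagonal entries satisfy $F_{jj}(T)\le c_0\widetilde W(T)=c_0e^{a(T)}$. The off-diagonal entry of a non-negative block matrix is bounded in norm by the geometric mean of the norms of the diagonal entries. Thus $\n{P_Tf}\le c_0e^{a(T)}$.
\end{proof}

\end{document}
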